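# Twisted Symmetric Differentials and Quadrics through a Manifold of Small Codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\subset\mathbb P^N$ be a smooth non-degenerate complex variety of dimension $n\geqslant 2(N+1)/3$. It is shown that $\bigoplus_l H^0(X,S^l(\Omega_X(1)))$ is the polynomial algebra on the quadrics containing $X$. For every $N$, this proves the quadric algebra conjecture in all the predicted dimensions except the smallest one.

## Introduction

Let $X\subset\mathbb P^N$ be a smooth, irreducible, non-degenerate complex variety of dimension $n$ and codimension $c\geqslant1$. A theorem of Schneider ([mS], 1992) says that, if $n>N/2$, then $(S^l\Omega_X)(k)$ has no sections for $k<l$. In the limit case $k=l$ we find the algebra of *twisted symmetric differentials*
$$\mathcal Q(X)=\bigoplus_{l\geqslant0}H^0\big(X,S^l(\Omega_X(1))\big).$$
Every element of $I_2=H^0(\mathcal I_X(2))$, restricted to the tangent spaces of $X$, gives an element of degree $2$ of $\mathcal Q(X)$.

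Bogomolov and De Oliveira ([BO], 2008) proved that, if $n>2(N-1)/3$, every twisted symmetric differential is induced in the same way by a polynomial. They also related these polynomials to quadrics in codimension one and two. The *quadric algebra conjecture* (see [BO], [OL]) predicts that $I_2$ generates $\mathcal Q(X)$ in this whole range. De Oliveira and Langdon [OL] proved it, for $n\geqslant3$, for complete intersections and in codimension two. Etesse [aE] treated all complete intersections with $c<N/2$.

We consider manifolds of arbitrary codimension, with no assumption on their equations. Our results (Theorems 1.4 and 1.5) are the following.

1. If $n\geqslant 2c+1$, every line of $\mathbb P^N$ lies in a tangent space of $X$. This bound is sharp.
2. If $n\geqslant 2c+2$, that is $n\geqslant 2(N+1)/3$, then $\mathcal Q(X)=\operatorname{Sym}I_2$.

The conjectured range is $n\geqslant(2N-1)/3$. So, for each $N$, exactly one value of $n$ is not covered, and we do not settle the conjecture for that value.

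We study triples of points of $X$ and let them collide, in the spirit of the comparison of secants and tangents due to Fulton–Hansen [FH] and Zak [fZ]. If the resulting map is not onto, or has disconnected fibres, then $X$ carries very special pencils of second fundamental forms. Degeneracies of this kind were studied by Griffiths–Harris [GH] and Landsberg [jL]. We bound the rank of these pencils from below by Zak's theorem on tangencies, and from above by a vanishing theorem. The two bounds are incompatible.

Section 1 contains the statements and an outline of the proof. The pencils and the lower bound appear in Section 2. Section 3 gives the upper bound; its Lemma 3.1 is the central point of the paper. In Sections 4 and 5 we deduce the structure of $\mathcal Q(X)$.

## 1.- Preliminaries and statement of the results.

Write $\mathbb P^N=\mathbb P(V)$ and let $\hat X\subset V$ be the cone over $X$. For $0\neq x\in\hat X$, let $T_x\subset V$ be the tangent space of $\hat X$, and $N_x^*\subset V^*$ its annihilator. The spaces $T_x$ form a bundle $T\supset\mathcal O_X(-1)$, and $\Omega_X(1)=(T/\mathcal O_X(-1))^*$.

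Put $E=(V\otimes\mathcal O_X)/T$ and let $\mathrm{II}\colon S^2T\to E(-1)$ be the second fundamental form. For $\ell\in N_x^*$, the symmetric form $q_\ell=\ell\circ\mathrm{II}$ on $T_x$ is the Hessian of $\ell|_{\hat X}$ at $x$. Its kernel contains $x$. We write $q_\ell v$ for $q_\ell(v,\cdot)$. If $x$ and $\ell\in N^*_x$ vary with a parameter, then
$$\dot\ell\,|_{T_x}=-q_\ell\,\dot x. \tag{1}$$

We shall use the following known results.

**Theorem 1.1** (Zak, [fZ], Ch. I). *A hyperplane is tangent to $X$ along a set of dimension at most $c-1$.*

**Theorem 1.2.** *Let $H$ be a nef line bundle on a projective manifold $R$.*

*(i)* ([KMM], Thm. 1-2-3) *If $\rho\colon R\to R'$ is a surjective morphism of projective varieties and $H$ is big on its general fibre, then $R^i\rho_*(K_R\otimes H)=0$ for $i>0$.*

*(ii)* (Bogomolov–Sommese, [EV], Cor. 6.9) *If $H$ is big and $\dim R\geqslant2$, then $H^0(R,\Omega_R\otimes H^{-1})=0$.*

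Our results are known for hypersurfaces (see [BO], [aE]), so *from now on $c\geqslant2$ and $n\geqslant 2c+1$.* The open set
$$U=\{(v,w)\in V^2 : v,w\notin\hat X\}$$
has complement of codimension $c$. Hence it is simply connected, and its regular functions are polynomials.

Let $Y\subset\mathbb P(V\oplus\mathbb C)\times U$ be the set of points $((x:\lambda),v,w)$ with $x\in\hat X$ such that

- either $\lambda\ne0$, and $y=x+\lambda v$ and $z=x+\lambda w$ belong to $\hat X$;
- or $\lambda=0$, and $v,w\in T_x$.

Let $\tau\colon Y\to U$ be the projection and put $Y_0=Y\cap\{\lambda=0\}$.

**Lemma 1.3.** *$Y$ is smooth and irreducible of dimension $3n+3$, and $\lambda=0$ defines a smooth divisor. The map $\tau$ is projective, and $\tau(Y_0)=\tau(Y)$.*

*Proof.* Since $v,w\notin\hat X$, none of $x,y,z$ is zero, and $x\neq0$ also on the closure of $Y$. Setting $\lambda=1$ identifies $Y\setminus Y_0$ with an open subset of $(\hat X\setminus0)^3$.

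Let $f=(f_1,\dots,f_c)$ be local equations of $\hat X$. Near $\lambda=0$, the set $Y$ is defined by
$$f(x)=\frac{f(x+\lambda v)-f(x)}{\lambda}=\frac{f(x+\lambda w)-f(x)}{\lambda}=0 .$$
For $\lambda=0$ these equations become $f(x)=df_x(v)=df_x(w)=0$, and have independent differentials. This gives everything but the last assertion. Finally, the non-empty fibres of $\tau$ have dimension at least $n-2c+1>0$, so they meet the hyperplane $\lambda=0$. ∎

**Theorem 1.4.** *The map $\tau$ is surjective; in particular every line lies in a tangent space of $X$. If $n\geqslant2c+2$, the fibres of $\tau$ are connected.*

Let $\mathcal A_m$ be the space of forms of degree $2m$ having multiplicity at least $m$ along $X$.

**Theorem 1.5.** *If $n\geqslant2c+2$, then $H^0(S^l(\Omega_X(1)))=0$ for odd $l$, and the natural maps*
$$S^mI_2\longrightarrow\mathcal A_m\longrightarrow H^0\big(X,S^{2m}(\Omega_X(1))\big)$$
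*are isomorphisms for all $m$.*

*Outline of the proofs.* If Theorem 1.4 fails, we attach to $X$ an integer $b$ such that
$$3b\geqslant 2n+3-3c\quad\text{(Lemma 2.3)},\qquad 9b\leqslant 2c+5\quad\text{(Proposition 3.2)}.$$
This is impossible for $n\geqslant2c+1$.

For $n\geqslant 2c+2$ it follows that every regular function on $Y$ is a polynomial in $(v,w)$. A first application of this fact identifies twisted differentials with elements of $\mathcal A_m$. A second one gives $\mathcal A_m=I_2\cdot\mathcal A_{m-1}$.

## 2.- Pencils of second fundamental forms.

In this section and the next we assume that Theorem 1.4 fails. We choose an irreducible closed subset $D\subset Y$, of codimension $\varepsilon$, as follows.

(a) If $\tau$ is not surjective, then $D=Y$ and $\varepsilon=0$.

(b) Otherwise $n\geqslant2c+2$, and in the Stein factorization $Y\to U'\to U$ the finite map has degree $>1$. Since $U$ is simply connected, by purity of the branch locus this map ramifies along a prime divisor of $U'$. We take a prime divisor $D\subset Y$ dominating it, so $\varepsilon=1$.

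Let $G=\tau(D)$ and let $g\geqslant1$ be its codimension. In case (b) we have $g=1$, and a local equation of $G$ vanishes at least twice along $D$. Thus, in both cases,

$(*)$ *at each point of $D$ over a smooth point of $G$, the image of $d\tau$ is tangent to $G$.*

We have $D\not\subset Y_0$, because $\tau(Y_0)=\tau(Y)$. The fibres of $D\to G$ have positive dimension, so some component $D_0$ of $D\cap Y_0$ dominates $G$. It has dimension $3n+2-\varepsilon$.

Now $Y_0$ is open in the total space of $T\oplus T$, and $\tau|_{Y_0}$ extends to the $GL_2$-equivariant map $\tau_0\colon T\oplus T\to V^2$. For $h=(h_1,h_2)\in(N_x^*)^2$ write $q_i=q_{h_i}$. The annihilator of the image of $d\tau_0$ at $([x],v,w)$ is the space of *relations*
$$\operatorname{Rel}(x,v,w)=\{h\in(N_x^*)^2 : q_1v+q_2w=0\}.$$

Let $\Sigma\subset T\oplus T$ be the closed set where this space is non-zero. By $(*)$, $D_0\subset\Sigma$. In case (b) the map $\tau_0$ is dominant, so $\Sigma$ is a proper subset. Hence in both cases the closure of $D_0$ is a component of $\Sigma$. Since $GL_2$ is connected, this closure is invariant, and *the closure of $G$ is $GL_2$-invariant.*

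Let $D_0^\circ\subset D_0$ be a smooth dense open set which meets no other component of $\Sigma$ and maps submersively to the smooth locus of $G$. At its points, $\operatorname{Rel}(x,v,w)$ is the conormal space of $G$. The fibres of $D_0^\circ\to G$ have dimension
$$n-2c+g-\varepsilon\geqslant2. \tag{2}$$

The relations form a vector bundle $W=\{([x],v,w,h)\}$ over $D_0^\circ$, with $\dim W=3n+2-\varepsilon+g$. By the choice of $D_0^\circ$,

$(**)$ *near a point of $W$ with $h\ne0$, every quadruple $([x'],v',w',h')$ with $h'\in\operatorname{Rel}(x',v',w')$ belongs to $W$.*

**Lemma 2.1.** *At every point of $W$, the forms $q_1,q_2$ vanish on $\langle v,w\rangle$.*

*Proof.* Take first a point of $D\setminus Y_0$ over a smooth point of $G$, and a conormal vector $h$ of $G$ there. By $(*)$,
$$h_1\in N_y^*,\qquad h_2\in N_z^*,\qquad h_1+h_2\in N_x^*. \tag{3}$$
The $GL_2$-invariance gives $h_i(v)=h_i(w)=0$. Hence $h_1$ and $h_2$ vanish at $x$, $y$ and $z$.

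Every point of $W$ is a limit of such data, with $\lambda\to0$. The function $h_1|_{\hat X}$ vanishes doubly at $y$, and it vanishes at $y-\lambda v$ and at $y+\lambda(w-v)$. Taylor's formula gives, in the limit,
$$q_1(v,v)=q_1(w-v,w-v)=0.$$
In the same way $w$ and $w-v$ are isotropic for $q_2$, while $v$ and $w$ are isotropic for $q_1+q_2$. These six equations prove the lemma. ∎

At a point of $W$ with $h\neq0$ we set
$$K_i=\ker q_i\subset T_x,\qquad S=K_1+K_2,\qquad b=\dim T_x/S,$$
$$\mathcal S=\{(v',w')\in T_x^2 : q_1v'+q_2w'=0\}.$$
Annihilators $(\ )^\perp$ are taken in $T_x^*$.

**Lemma 2.2.** *Both projections of $\mathcal S$ have image $S$. The forms $q_1,q_2$ have rank $2b$, and $(K_1\cap K_2)^\perp$ has dimension $3b$. Moreover $\dim\mathcal S=2n+2-3b$.*

*Proof.* By $(**)$ and Lemma 2.1, both forms vanish on $\langle v',w'\rangle$ for $(v',w')$ in an open subset of $\mathcal S$, hence for all $(v',w')\in\mathcal S$. Since $K_1\times K_2\subset\mathcal S$, both forms vanish on $S$.

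We have $\operatorname{im}q_1\cap\operatorname{im}q_2=S^\perp$. So the first projection of $\mathcal S$ is $S_1=q_1^{-1}(S^\perp)$, and it contains $S$. As $q_1$ vanishes on $S_1$, the space $q_1(S_1)=S^\perp$ annihilates $S_1$. Thus $S_1=S$.

The map $q_1\colon S\to S^\perp$ is onto, with kernel $K_1$, so $q_1$ has rank $2b$. The same holds for $q_2$. Finally, the map $(v',w')\mapsto q_1v'+q_2w'$ has image $\operatorname{im}q_1+\operatorname{im}q_2=(K_1\cap K_2)^\perp$, of dimension $2b+2b-b$. ∎

From now on $b$ is the value taken at a general point of $W$.

**Lemma 2.3.** *We have $3b\geqslant2n+3-3c$.*

*Proof.* Let $G^*\subset(V^*)^2$ be the closure of the set of conormal vectors of $G$ at its smooth points. It is irreducible, non-zero and $GL_2$-invariant. Hence $h_1$, $h_2$ and $h_1+h_2$ are all non-zero for a general $h\in G^*$.

Consider the pairs formed by a point of $D\setminus Y_0$ over the smooth locus of $G$ and a conormal vector $h$. They form a variety of dimension $3n+3-\varepsilon+g$, which dominates $G^*$. Normalize $\lambda=1$. For a fixed general $h$, by (3) and Theorem 1.1, each of the vectors $x,y,z$ moves in a set of dimension at most $c$. Therefore
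$$\dim G^*\geqslant 3n+3-\varepsilon+g-3c.$$

On the other hand $W$ dominates $G^*$, and by $(**)$ the fibres contain open subsets of $\mathcal S$. So
$$\dim G^*\leqslant\dim W-(2n+2-3b)=n+3b-\varepsilon+g .$$
The two inequalities give the assertion. ∎

## 3.- The proof that $\tau$ is onto, with connected fibres.

Fix a general point $([x],v,w,h)$ of $W$ and let $W_x$ be the fibre of $W\to X$ through it. Near this point $W_x$ is smooth, of dimension at least $\dim W-n$. The differential of the projection $W_x\to(N_x^*)^2$ has kernel $\mathcal S$, so it has constant rank.

Locally, then, $W_x$ submerges onto a submanifold of $(N_x^*)^2$. Let $\Pi$ be the tangent space of this submanifold at $h$. By Lemma 2.2,
$$\dim\Pi\geqslant3b+g-1. \tag{4}$$

**Lemma 3.1.** *If $(\ell,0)\in\Pi$ or $(0,\ell)\in\Pi$, then $q_\ell$ vanishes on $S$.*

*Proof.* The two cases are symmetric; assume $(\ell,0)\in\Pi$. It is enough to prove $q_\ell(v,v)=0$. Indeed $\Pi$ does not change when $(v,w)$ moves slightly in $\mathcal S$, and then $v$ fills an open subset of $S$.

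STEP 1. *We construct a projective manifold $R$ along which $v$ and $h$ are constant.*

Let $B$ be the closure of the image of $W$ under $([x],v,w,h)\mapsto(v,h)$. Let $\mathcal R_0\subset X\times B$ be the closure of the image of $W$ under the map which forgets $w$. At a general point of $\mathcal R_0$ we have the subspace
$$L=q_2^{-1}(\mathbb C\,q_1v)=K_2+\mathbb Cw\subset T_x .$$

Choose a projective resolution $\mathcal R\to\mathcal R_0$ on which these spaces extend to a subbundle $L$ of $T$. Here and below, bundles on $X$ are pulled back without change of notation. After shrinking $B$, we may assume that $B$ and $\mathcal R\to B$ are smooth.

Our general point of $W$ gives a point $p\in\mathcal R$ near which $\mathcal R\to\mathcal R_0$ is an isomorphism. Let $R$ be the connected component through $p$ of the fibre of $\mathcal R\to B$. It maps birationally onto its image in $X$, so $H=\mathcal O_R(1)$ is nef and big. The conditions $v\in T_x$ and $h_i\in N_x^*$ hold on the whole of $\mathcal R$.

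STEP 2. *We show that $\dim R\geqslant 2$ and $H^1(R,L^*(-2))=0$.*

Let $F$ be the bundle of lines in $L|_R$, let $d=\dim F$, and let $\rho\colon F\to\mathbb P(V)$ be the natural map. Consider the points $(p',[w'])$ of $F$ with $p'$ near $p$, $w'$ near $w$, and $q_1v+q_2w'=0$ at $p'$. They fill an open subset of $F$. By $(**)$ they come from points $([x'],v,w',h)$ of $W$.

Along the fibre of $D_0^\circ\to G$ through $([x'],v,w')$, the vectors $v,w'$ are fixed and $h$ remains a relation. So this fibre embeds locally in $\rho^{-1}([w'])$. By (2), $\dim R\geqslant2$ and $\dim\rho(F)\leqslant d-2$.

The bundle $H$ is nef on $F$. It is big on the general fibre of $\rho$, because each component of that fibre maps birationally onto its image in $X$. Now
$$H^1(R,L^*(-2))=H^1\big(F,H^{-2}\otimes\rho^*\mathcal O(1)\big).$$
By Serre duality and Theorem 1.2(i), this space is dual to
$$H^{d-1}\big(\rho(F),\,\rho_*(K_F\otimes H^2)\otimes\mathcal O(-1)\big),$$
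which vanishes because $\dim\rho(F)<d-1$.

STEP 3. *We apply this vanishing to the section $\mathrm{II}(v,v)$ of $E(-1)$ on $R$.*

On an affine open cover $\{R_i\}$ of $R$, lift it to sections $\theta_i$ of $V\otimes\mathcal O(-1)$. The differences $\theta_i-\theta_j$ are sections of $T(-1)$. By Step 2 there are sections $\varphi_i$ of $L^*(-2)$ such that
$$\varphi_i-\varphi_j=q_1(\theta_i-\theta_j,\cdot)|_L .$$

The subbundle $\mathcal O(-1)\subset L$ lies in the kernel of $q_1$. So the restrictions of the $\varphi_i$ to it glue to a section of $\mathcal O_R(-1)$, which must be zero. We may therefore view the $\varphi_i$ as maps
$$\varphi_i\colon L'\to\mathcal O(-1),\qquad L'=(L/\mathcal O(-1))(1)\subset T_X .$$

Since $h$ is constant on $R$, formula (1) shows that the image of $T_R\to T_X$ is killed by $q_1$ and by $q_2$. In particular it lies in $L'$ generically, hence everywhere. Moreover the compositions $T_R\to L'\to\mathcal O(-1)$ glue to a section of $\Omega_R(-1)$. By Theorem 1.2(ii), *each $\varphi_i$ vanishes on the image of $T_R$.*

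STEP 4. *We differentiate in the direction $(\ell,0)$.*

By assumption $W_x$ has a tangent vector with $\dot h=(\ell,0)$. Let $\delta\in T_p\mathcal R$ be its image; $\delta$ maps to zero in $T_X$. Let $\beta$ be the image of $\delta$ in the tangent space of $B$.

On each $R_i$ lift $\beta$ to a section of $T_{\mathcal R}|_{R_i}$, and let $\xi_i$ be the image of this section in $T_X$. Then $\xi_i-\xi_j$ comes from $T_R$, and so does $\xi_i(p)$ when $p\in R_i$. Formula (1) gives
$$q_2\,\xi_i=0,\qquad q_1\,\xi_i=-\ell|_T .$$

The first equation shows that $\xi_i$ is a section of $L'$. So we can define sections
$$s_i=\ell(\theta_i)+\varphi_i(\xi_i)$$
of $\mathcal O(-1)$ on $R_i$. The second equation and Step 3 give
$$s_i-s_j=\ell(\theta_i-\theta_j)+q_1(\theta_i-\theta_j,\xi_i)+\varphi_j(\xi_i-\xi_j)=0 .$$

Thus the $s_i$ glue to a section of $\mathcal O_R(-1)$, and they vanish. At $p$ we have $\varphi_i(\xi_i)=0$, and $\ell(\theta_i)=q_\ell(v,v)$ because $\ell\in N_x^*$. Hence $q_\ell(v,v)=0$. ∎

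**Proposition 3.2.** *We have $9b\leqslant2c+5$.*

*Proof.* Let $M_1$, $M_2$ and $M$ be the spaces of those $\ell\in N_x^*$ such that $q_\ell$ vanishes on $K_1$, on $K_2$ and on $S$ respectively. Put $\mu=\dim M$. Consider
$$\alpha\colon(N_x^*)^2\to T_x^*,\qquad \alpha(\ell_1,\ell_2)=q_{\ell_1}v+q_{\ell_2}w .$$
Its kernel is $\operatorname{Rel}(x,v,w)$, of dimension $g$. Since $v,w\in S$, it maps $M^2$ to $S^\perp$. Hence
$$2\mu\leqslant b+g. \tag{5}$$

The ranks of $q_1$ and $q_2$ are constant near our point of $W_x$. The derivative of a family of symmetric forms of constant rank vanishes on the kernel, so $\Pi\subset M_1\times M_2$. By Lemma 3.1, each projection of $\Pi$ has kernel of dimension at most $\mu$. So (4) gives
$$\dim M_i\geqslant3b+g-1-\mu. \tag{6}$$

Differentiating $q_1v+q_2w=0$ along $W_x$, we see that $\Pi$ is contained in $\Pi'=\alpha^{-1}\big((K_1\cap K_2)^\perp\big)$. As $\dim\Pi'\leqslant3b+g$, the codimension of $\Pi$ in $\Pi'$ is at most $1$.

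If $\ell\in M_1\cap M_2$, then $q_\ell(S,K_1\cap K_2)=0$, so $(\ell,0)\in\Pi'$. Applying Lemma 3.1 again, we get
$$\dim(M_1\cap M_2)\leqslant\mu+1. \tag{7}$$

From (5), (6) and (7),
$$c\geqslant\dim(M_1+M_2)\geqslant6b+2g-3-3\mu\geqslant\frac{9b+g}{2}-3 .$$
Since $g\geqslant1$, the assertion follows. ∎

*Proof of Theorem 1.4.* Lemma 2.3 and $n\geqslant2c+1$ give $9b\geqslant3c+15$. This contradicts Proposition 3.2, so neither (a) nor (b) occurs. In particular the proper map $\tau_0$ is dominant, hence onto, which is the statement about lines. ∎

## 4.- Twisted differentials as forms singular along $X$.

In the last two sections $n\geqslant2c+2$.

**Lemma 4.1.** *Every regular function on $Y$, or on $Y_0$, is a polynomial in $(v,w)$.*

*Proof.* By Theorem 1.4 the general fibre of $\tau$ is smooth and connected, of dimension $n-2c+1\geqslant3$. Its hyperplane section $\lambda=0$ is therefore connected. Since $U$ is normal, Stein factorization gives $\tau_*\mathcal O_Y=\tau_*\mathcal O_{Y_0}=\mathcal O_U$. ∎

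Since $\tau$ is onto, the map $(x,y,z)\mapsto(y-x,z-x)$ is a submersion at a general point of $\hat X^3$. This means that
$$T_x+T_z=V,\qquad T_y+(T_x\cap T_z)=V. \tag{8}$$
For $w\in V$ put $Z_w=\{x'\in\hat X : x'+w\in\hat X\}$. If $w=z-x$, then $Z_w$ is smooth at $x$, with tangent space $T_x\cap T_z$. Hence, *for general $w\in V$ and $y\in\hat X$, the image of $Z_w$ in $V/T_y$ is dense.*

**Lemma 4.2.** *Let $w\in V$ be general and let $A$ be a form. Suppose that $t^k$ divides $A(y+tx)$ for all $y\in\hat X$ and $x\in Z_w$. Then $A$ has multiplicity at least $k$ along $X$.*

*Proof.* Let $A\ne0$ have multiplicity $j$ along $X$. At a general $y\in\hat X$, its initial term is a non-zero form of degree $j$ on $V/T_y$. If $j<k$, this form vanishes on the image of $Z_w$, which is dense. This is a contradiction. ∎

The first part of the next proof recovers, in our range, the description by polynomials given in [BO].

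**Proposition 4.3.** *Every non-zero $\omega\in H^0(S^l(\Omega_X(1)))$ is the restriction to $T$ of a unique form $P$ of degree $l$. Moreover $l=2m$ is even and $P\in\mathcal A_m$.*

*Proof.* We regard $\omega$ as a function $\omega([x],v)$ on $T$, homogeneous of degree $l$ in $v$ and invariant under $v\mapsto v+tx$. By Lemma 4.1, its pull-back to $T\oplus T$ is a polynomial in $(v,w)$. Setting $w=0$, we get $\omega([x],v)=P(v)$ for a polynomial $P$. The spaces $T_x$ cover $V$, so $P$ is unique and homogeneous of degree $l$.

The invariance of $\omega$ gives $dP_v(x)=0$ for $v\in T_x$. Therefore $dP_v(x)/\lambda$ is a regular function on $Y$, and it equals a polynomial $\Psi(v,w)$. Taking $\lambda=1$ and $z=y$, we find
$$dP_{y-x}(x)=\Psi(y-x,y-x)\qquad(x,y\in\hat X).$$

The right-hand side does not change when $(x,y)$ is replaced by $(-y,-x)$. Hence $dP_{y-x}(x+y)=0$. Applied to multiples of $x$ and $y$, this says that the binary form $P(sy+tx)$ is killed by $s\,\partial_s-t\,\partial_t$.

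The vectors $x+y$ are dense in $V$ by (8), so this binary form is not always zero. It follows that $l=2m$ and $P(sy+tx)=(st)^mP(x+y)$. By Lemma 4.2, $P\in\mathcal A_m$. ∎

## 5.- Generation by quadrics.

Let $Q_1,\dots,Q_r$ be a basis of $I_2$, where possibly $r=0$.

**Proposition 5.1.** *For $m\geqslant1$ we have $\mathcal A_m=I_2\cdot\mathcal A_{m-1}$.*

*Proof.* Let $P\in\mathcal A_m$. For $0\neq x\in\hat X$ set
$$p_x(u_1,\dots,u_m)=\frac1{m!}\,\partial_{u_1}\cdots\partial_{u_m}P(x).$$
This is homogeneous of degree $m$ in $x$. Since $X$ is smooth and $P$ has multiplicity at least $m$ along $X$, it depends only on the classes of the $u_i$ in $V/T_x$. For $y\in\hat X$ the binary form $P(sy+tx)$ is divisible by $s^mt^m$, so
$$P(sy+tx)=(st)^m\,p_x(y,\dots,y). \tag{9}$$

On $Y$, the classes of $v$ and $w$ modulo $T_x$ vanish along $Y_0$. Hence
$$\Phi=\lambda^{-m}\,p_x(v,\dots,v,w)$$
is a regular function on $Y$. By Lemma 4.1 it is a polynomial $\Phi(v,w)$.

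On $Y_0$, Taylor's formula gives
$$\Phi(v,w)=2^{-m}\,p_x\big(\mathrm{II}(v,v),\dots,\mathrm{II}(v,v),\mathrm{II}(w,w)\big).$$
As $Y_0$ maps onto $U$, the polynomial $\Phi$ is bihomogeneous of bidegree $(2m-2,2)$. For $\lambda=1$ we get
$$\Phi(y-x,\,z-x)=p_x(y,\dots,y,z)\qquad(x,y,z\in\hat X). \tag{10}$$
We use this identity three times.

First replace $z$ by $tz$ and compare the coefficients of $t^2$. This gives $\Phi(y-x,z)=0$. So $\Phi(v,\cdot)$ vanishes on $\hat X$ for every $v$, and
$$\Phi(v,w)=\sum_iA_i(v)\,Q_i(w),$$
where the $A_i$ are forms of degree $2m-2$.

Next take $z=y$. By (9), $\Phi(v,v)=(-1)^mP(v)$. Hence $P=(-1)^m\sum A_iQ_i$.

Finally fix a general $w$, and take $x\in Z_w$ and $z=x+w$. By (10), $\Phi(y-x,w)$ is homogeneous of degree $m-1$ in $y\in\hat X$. Therefore
$$\Phi(y-tx,w)=t^{2m-2}\,\Phi(t^{-1}y-x,w)=t^{m-1}\,\Phi(y-x,w).$$
By Lemma 4.2, $\sum_i Q_i(w)A_i\in\mathcal A_{m-1}$. This holds for general $w$, and the $Q_i$ are linearly independent. So each $A_i$ belongs to $\mathcal A_{m-1}$. The opposite inclusion is clear. ∎

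*Proof of Theorem 1.5.* By Proposition 5.1 and induction, $S^mI_2\to\mathcal A_m$ is onto. In particular every element of $\mathcal A_m$ restricts to a twisted differential. By Proposition 4.3 this restriction is bijective, and there are no twisted differentials of odd degree.

It remains to see that the $Q_i$ are algebraically independent. Let $\Gamma(Q_1,\dots,Q_r)=0$ be a non-trivial homogeneous relation of least degree. Take $x,z\in\hat X$ general and put $w=z-x$. The quadric
$$Q=\sum_i\partial_i\Gamma\big(Q_1(w),\dots,Q_r(w)\big)\,Q_i\in I_2$$
is non-zero by minimality of the degree, and its vertex contains $w$.

For $x'\in Z_w$ near $x$, the linear form $Q(x',\cdot)=Q(x'+w,\cdot)$ vanishes on $T_{x'}+T_{x'+w}=V$. So the vertex contains a neighbourhood of $x$ in $Z_w$, hence also $T_x\cap T_z$.

For general $y\in\hat X$, the form $Q(y,\cdot)$ then vanishes on $T_y+(T_x\cap T_z)=V$. As $X$ is non-degenerate, $Q=0$. This is a contradiction. ∎

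*Remarks 5.2.*

(i) The last argument uses only the surjectivity of $\tau$. The spinor variety $S_{10}\subset\mathbb P^{15}$ has $n=2c$, and its ten quadrics satisfy a quadratic relation ([sM]). So a general line lies in no tangent space of $S_{10}$, and the bound $n\geqslant2c+1$ in Theorem 1.4 is sharp. The same example shows that, in the dimension left open, $\mathcal Q(X)$ need not be freely generated by $I_2$.

(ii) The inequality $n\geqslant2c+2$ is needed only to obtain (2) in case (b). Thus Theorem 1.5 also holds for $n=2c+1$ whenever the general fibre of $\tau$ is connected.
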